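\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,paralist,hyperref}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{An elementary proof of the extended Rattray and Makeev theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the criteria of Blagojevi\'c and Karasev for the generalized Rattray and Makeev problems. No cohomology, degree theory or general position argument is used. The proof consists of a parity count of simplices in a product of spheres and a comparison of leading monomials.

We also show that the four Rattray type criteria are equivalent to explicit inequalities.
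\end{abstract}

\maketitle

\section{Introduction}

\noindent Two theorems on orthonormal bases stand behind this note:
\begin{compactitem}
\item Rattray \cite{Rattray}: given an odd continuous self-map of $S^{n-1}$, one can find an orthonormal basis whose image is again orthonormal;
\item Makeev \cite{Makeev} (see \cite{Musin2} for a detailed proof): an absolutely continuous probability measure on $\R^n$ admits $n$ pairwise orthogonal hyperplanes, each pair of which quarters it.
\end{compactitem}
Blagojevi\'c and Karasev \cite{BK} asked what happens when there are several maps or measures, but only $k$ vectors or hyperplanes are sought. This gives the following two problems.

\subsection*{Generalized Rattray problem}
Call a continuous function $f\colon S^{n-1}\times S^{n-1}\to\R$ \emph{odd} if negating either argument negates its value, and \emph{symmetric} if $f(x,y)=f(y,x)$. Write $(n,m,k)\in\mathcal R_{odd}$ if for all odd $f_1,\dots,f_m$ there are $e_1,\dots,e_k\in S^{n-1}$ with
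\[
f_\nu(e_i,e_j)=0\qquad\text{for all $\nu$ and all } i\ne j .
\]
The subscript $sym$ restricts the question to symmetric functions. The superscript $orth$ demands that $e_1,\dots,e_k$ be orthonormal. (The definition in \cite{BK} asks only for $i<j$, but the proof there gives all $i\neq j$. We use the stronger version.)

\subsection*{Generalized Makeev problem}
Let $1\le l\le k$. Write $(n,m,k,l)\in\mathcal M$ if for all absolutely continuous probability measures $\mu_1,\dots,\mu_m$ on $\R^n$ there are $k$ affine hyperplanes, any $l$ of which cut every $\mu_\nu$ into $2^l$ equal parts. The superscript $orth$ demands that the hyperplanes be pairwise orthogonal.

\medskip

The main results of \cite{BK} are polynomial criteria for membership in these sets. Their proof uses the Fadell--Husseini index \cite{FH} and Euler classes of representations. In the orthogonal case it also uses Borel's determination \cite{Borel} of the differentials in a Leray--Serre spectral sequence whose fiber is the Stiefel manifold. Musin \cite{Musin} has recently obtained a stronger theorem for symmetric functions and for measures, by means of equivariant localization, Gysin maps and the Schubert basis of a Grassmannian.

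A lighter approach is to stay on a product of spheres, where the Borsuk--Ulam theorem of Ramos \cite{Ramos} applies, and to treat orthogonality as further equations. This device is mentioned in \cite{BK} and is exploited by Simon \cite{Simon}, by Chan, Chen, Frick and Hull \cite{CCFH}, and by Mejia, Simon and Zhang \cite{MSZ}. It leads to a condition involving a different ideal from the one in \cite{BK}.

We show by a few lines of algebra that the two conditions are equivalent (Proposition~\ref{prop:ideal}). We also prove the theorem on products of spheres by a direct count, which needs neither the generic piecewise linear maps of \cite{Ramos} nor the equivariant degree theory of \cite{CCFH} (Proposition~\ref{prop:zero}). Both criteria of \cite{BK} follow at once. References are given for credit only, and no proof below depends on them.

\section{Statement of main results}

All parameters $n,m,k,l$ are positive integers. In $A=\F_2[t_1,\dots,t_k]$ put
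\[
t_S=\sum_{i\in S}t_i\quad\text{for } S\subseteq\{1,\dots,k\},\qquad
\Delta=\prod_{i<j}(t_i+t_j)=\sum_{\pi\in\Sigma_k}\prod_{i=1}^k t_{\pi(i)}^{\,i-1},
\]
and define $\bar w_d\in A$ by
\begin{equation}\label{eq:w}
\sum_{d\ge0}\bar w_d\,z^d=\prod_{i=1}^k\frac1{1+t_iz}=\frac{1}{1+w_1z+\dots+w_kz^k},
\end{equation}
where the $w_i$ are the elementary symmetric polynomials. Expanding the last fraction as a geometric series gives the multinomial formula by which $\bar w_d$ is defined in \cite{BK}. The criteria involve the ideals
\[
J_n=\langle t_1^n,\dots,t_k^n\rangle,\qquad I_n=\langle \bar w_{n-k+1},\dots,\bar w_n\rangle .
\]
For $k>n$ the generators of $I_n$ include $\bar w_0=1$, so $I_n=A$. A polynomial lies outside $J_n$ exactly when one of its monomials has all exponents less than $n$. Theorem numbers in \cite{BK} refer to the arXiv version.

\subsection{Rattray type results}

\begin{thm}[{\cite[Theorem 2]{BK}}]\label{thm:R}
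The following implications hold:
\begin{compactenum}[\rm(a)]
\item $\Delta^{2m}\notin J_n\ \Longrightarrow\ (n,m,k)\in\mathcal R_{odd}$,
\item $\Delta^{m}\notin J_n\ \Longrightarrow\ (n,m,k)\in\mathcal R_{odd,sym}$,
\item $\Delta^{2m}\notin I_n\ \Longrightarrow\ (n,m,k)\in\mathcal R_{odd}^{orth}$,
\item $\Delta^{m}\notin I_n\ \Longrightarrow\ (n,m,k)\in\mathcal R_{odd,sym}^{orth}$.
\end{compactenum}
\end{thm}

The method also shows exactly when these hypotheses are satisfied.

\begin{cor}\label{cor:num}
Let $Q(m)$ be the largest power of two not exceeding $m$. In Theorem~\ref{thm:R},
\begin{compactitem}
\item the hypotheses of {\rm(a)} and {\rm(c)} are both equivalent to $n>2(k-1)\,Q(m)$,
\item the hypothesis of {\rm(b)} is equivalent to $n>(k-1)\,Q(m)$,
\item the hypothesis of {\rm(d)} is equivalent to $n>(k-1)\,Q(m+1)$.
\end{compactitem}
\end{cor}

\begin{rem}
For $k=2$ the last inequality says that the least power of two which is $\ge n$ is at least $m+2$. So we recover \cite[Theorem 4]{BK}, proved there using the cohomology of the dihedral group and the height of $w_1$ in a Grassmannian.
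\end{rem}

\subsection{Makeev type results}

\begin{thm}[{\cite[Theorem 9]{BK}}]\label{thm:M}
Let $l\le k$ and $P=\prod_{1\le|S|\le l}t_S$. The following implications hold:
\begin{compactenum}[\rm(a)]
\item $P^m\notin J_{n+1}\ \Longrightarrow\ (n,m,k,l)\in\mathcal M$,
\item $P^m/(t_1\cdots t_k)\notin I_n\ \Longrightarrow\ (n,m,k,l)\in\mathcal M^{orth}$.
\end{compactenum}
\end{thm}

\begin{rem}
Like the original proofs of Theorems~\ref{thm:R} and~\ref{thm:M}, ours use only changes of sign of the vectors. We do not treat the results that also use permutations of the vectors. These are the remaining theorems of \cite{BK}, among them the two full-basis theorems quoted at the start, and the theorem of \cite{Musin}.
\end{rem}

\section{The product of spheres and the two ideals}

\subsection{Counting sign changes}

The group $\Z_2^k$ acts freely on $X=(S^{n-1})^k$, with the generator $\varepsilon_i$ negating the $i$-th vector. A continuous function $F\colon X\to\R$ has \emph{type} $S$ if $F\circ\varepsilon_i=-F$ for $i\in S$ and $F\circ\varepsilon_i=F$ for $i\notin S$.

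\begin{proposition}[cf.\ \cite{FH,Ramos}]\label{prop:zero}
Let $F_1,\dots,F_N\colon X\to\R$ have types $S_1,\dots,S_N$. If $t_{S_1}\cdots t_{S_N}\notin J_n$, then $F_1,\dots,F_N$ have a common zero.
\end{proposition}

\begin{proof}
Identify $S^{n-1}$ radially with the boundary of the cross-polytope. Then $X$ is a polytopal complex, and we triangulate it by an iterated barycentric subdivision. We list the vertices of each simplex by increasing dimension of the faces whose barycenters they are. This order is compatible with taking faces and with the group action. By compactness, it suffices to find in each such triangulation a simplex on which every $F_r$ vanishes somewhere. Chains have coefficients in $\F_2$.

\smallskip
\noindent\emph{Labels.} For a vertex $v$ put $\lambda_r(v)=0$ if $F_r(v)>0$, and $\lambda_r(v)=1$ if $F_r(v)<0$. Then, in $\F_2$,
\begin{equation}\label{eq:label}
\lambda_r(\varepsilon_iv)=\lambda_r(v)+[i\in S_r],
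\end{equation}
where the bracket is $1$ if $i\in S_r$ and $0$ otherwise. On an orbit where $F_r$ is zero, label one vertex arbitrarily and the others by \eqref{eq:label}; this is possible because the action is free. If $\lambda_r$ differs at the two ends of an edge, then $F_r$ has a zero on that edge. For a simplex $\sigma=(v_0,\dots,v_d)$ define
\[
u(\sigma)=\prod_{r=1}^d\bigl(\lambda_r(v_{r-1})+\lambda_r(v_r)\bigr)\quad(d\le N),
\qquad
c(\sigma)=u(\sigma)\,\lambda_{d+1}(v_d)\quad(d<N),
\]
and extend both linearly to chains. In particular $u=1$ on every vertex. Our goal is an $N$-simplex with $u(\sigma)=1$.

We claim that for every $d$-simplex $\sigma$ with $1\le d\le N$,
\begin{equation}\label{eq:stokes}
u(\sigma)=c(\partial\sigma).
\end{equation}
First, $u(\partial\sigma)=0$. This reads $1+1=0$ for $d=1$, and for $d>1$ induction gives $u(\partial\sigma)=c(\partial\partial\sigma)=0$. So if $\sigma'=(v_0,\dots,v_{d-1})$, the values of $u$ on the other facets of $\sigma$ add up to $u(\sigma')$. All those facets end in $v_d$. Hence $c(\partial\sigma)=u(\sigma')\bigl(\lambda_d(v_{d-1})+\lambda_d(v_d)\bigr)=u(\sigma)$, as claimed.

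By \eqref{eq:label}, $u$ is invariant under the group. Therefore, for a $(d-1)$-simplex $\tau$,
\begin{equation}\label{eq:flip}
c(\tau)+c(\varepsilon_i\tau)=[i\in S_d]\,u(\tau).
\end{equation}

\smallskip
\noindent\emph{Hemispheres.} For $0\le j<n$ let $B^j=\{y\in S^{n-1}: y_{j+1}\ge0,\ y_{j+2}=\dots=y_n=0\}$. This is a $j$-ball and a subcomplex, and for $j>0$ its boundary is $B^{j-1}\cup(-B^{j-1})$. For $a\in\{0,\dots,n-1\}^k$ let $D_a$ be the sum of the simplices of dimension $|a|=a_1+\dots+a_k$ in $B^{a_1}\times\dots\times B^{a_k}$. If $\delta_i$ denotes the $i$-th unit vector of $\Z^k$, then
\[
\partial D_a=\sum_{i:\ a_i>0}\bigl(D_{a-\delta_i}+\varepsilon_iD_{a-\delta_i}\bigr).
\]
We have $u(D_0)=1$. For $1\le d=|a|\le N$, equations \eqref{eq:stokes} and \eqref{eq:flip} give
\[
u(D_a)=c(\partial D_a)=\sum_{i\in S_d:\ a_i>0}u(D_{a-\delta_i}).
\]
The coefficient of $t^a=t_1^{a_1}\cdots t_k^{a_k}$ in $t_{S_1}\cdots t_{S_{|a|}}$ has the same initial value and obeys the same recursion, so it equals $u(D_a)$. By hypothesis this coefficient is $1$ for some $a\in\{0,\dots,n-1\}^k$ with $|a|=N$. Hence some $N$-simplex of $D_a$ has $u(\sigma)=1$.
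\end{proof}

\begin{rem}
The recursion over products of hemispheres is that of Ramos \cite{Ramos}; see also \cite{CCFH}. Counting labelled simplices along a flag of hemispheres goes back to Tucker and Fan; see \cite{Fan}, and \cite{HSSZ} for a treatment by chains. The formula for $u$ is the Alexander--Whitney product of the coboundaries of the labels, written out. Counting these simplices instead of actual zeros is what makes general position unnecessary.
\end{rem}

\subsection{Multiplying by the Vandermonde polynomial}

\begin{proposition}\label{prop:ideal}
For every $p\in A$ we have $p\in I_n\iff\Delta p\in J_n$.
\end{proposition}

\begin{proof}
If $k>n$, then $I_n=A$ and $\Delta\in J_n$. So assume $k\le n$. Decomposing \eqref{eq:w} into partial fractions and taking the coefficient of $z^d$ gives
\[
\bar w_d=\sum_{i=1}^k\frac{t_i^{\,d+k-1}}{\prod_{j\ne i}(t_i+t_j)} .
\]
Each denominator divides $\Delta$, and $d+k-1\ge n$ when $d\ge n-k+1$. Thus $\Delta I_n\subseteq J_n$.

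For the converse, order monomials lexicographically with $t_k>\dots>t_1$. For $1\le i\le k$ let $g_i$ be the coefficient of $z^{n-i+1}$ in
\[
\prod_{j\le i}\frac1{1+t_jz}=\Bigl(\sum_{d\ge0}\bar w_d\,z^d\Bigr)\prod_{j>i}(1+t_jz).
\]
The left side shows that $g_i$ has leading monomial $t_i^{\,n-i+1}$. The right side shows that $g_i$ is an $A$-linear combination of $\bar w_{n-k+1},\dots,\bar w_{n-i+1}$, so $g_i\in I_n$.

Let $p\notin I_n$, and choose $q\in p+I_n$ whose leading monomial $t^a$ is as small as possible. Then $a_i\le n-i$ for all $i$, since otherwise adding a multiple of $g_i$ would lower it. The leading monomial of $\Delta$ is $\prod_i t_i^{\,i-1}$. So the leading monomial of $\Delta q$ is $\prod_i t_i^{\,a_i+i-1}$, and all its exponents are less than $n$. Hence $\Delta q\notin J_n$. Since $\Delta(p+q)\in\Delta I_n\subseteq J_n$, also $\Delta p\notin J_n$.
\end{proof}

\begin{rem}
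The $g_i$ form a well-known Gr\"obner basis of $I_n$; see for example \cite{Grinberg}. The proposition itself is an instance of the classical linkage of complete intersections. Its closest relative in the present context is Musin's Schur--Vandermonde lemma \cite{Musin}, which concerns symmetric $p$ and is proved with Schubert classes.
\end{rem}

\section{Proof of Rattray type results}

\subsection{Proof of Theorem~\ref{thm:R}}
For each odd function $f_\nu$ and each $i\ne j$, the function $(e_1,\dots,e_k)\mapsto f_\nu(e_i,e_j)$ on $X$ has type $\{i,j\}$. In (a) and (c) take these functions for all $\nu$ and all $i\ne j$, and put $p=\Delta^{2m}$. In (b) and (d) symmetry lets us take only those with $i<j$, and we put $p=\Delta^m$. In each case $p$ is the product of the forms $t_S$ over the chosen functions. So (a) and (b) follow from Proposition~\ref{prop:zero}.

In (c) and (d) adjoin the functions $\langle e_i,e_j\rangle$ for $i<j$, which also have type $\{i,j\}$. The product becomes $\Delta p$. Since $p\notin I_n$, Proposition~\ref{prop:ideal} gives $\Delta p\notin J_n$. Proposition~\ref{prop:zero} now provides a common zero, and this is the required orthonormal frame.\qed

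\subsection{Proof of Corollary~\ref{cor:num}}
By Proposition~\ref{prop:ideal}, the hypotheses of (c) and (d) mean $\Delta^{2m+1}\notin J_n$ and $\Delta^{m+1}\notin J_n$. Since $Q(2m+1)=Q(2m)=2Q(m)$, it suffices to show, for every $m$, that
\[
\Delta^m\notin J_n\iff n>(k-1)\,Q(m).
\]
We use the exponent argument applied to a similar polynomial in \cite{MSZ}. Write $Q=Q(m)$ and $m=Q+r$, so that $0\le r<Q$, and write $\Delta_k$ for $\Delta$. In characteristic two, $\Delta_k^Q=\sum_\pi\prod_i t_{\pi(i)}^{\,Q(i-1)}$. Every term has an exponent equal to $(k-1)Q$. So $\Delta_k^m\in J_n$ when $n\le(k-1)Q$.

For the converse, we show by induction on $k$ that $\Delta_k^m$ contains the monomial
\[
M_k=\prod_{i=1}^k t_i^{\,Q(i-1)+r(k-i)} .
\]
Its exponent at $t_k$ is $(k-1)Q$, and its other exponents are smaller. The case $k=1$ is trivial. For $k>1$, a term of $\Delta_k^Q$ dividing $M_k$ must carry the exponent $(k-1)Q$ on $t_k$, so the complementary term of $\Delta_k^r$ is free of $t_k$. Hence $M_k$ has the same coefficient in $\Delta_k^m$ as in
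\[
t_k^{(k-1)Q}\Delta_{k-1}^Q\cdot(t_1\cdots t_{k-1})^r\Delta_{k-1}^r .
\]
Since $M_k=t_k^{(k-1)Q}(t_1\cdots t_{k-1})^rM_{k-1}$, this is the coefficient of $M_{k-1}$ in $\Delta_{k-1}^m$, which is $1$.\qed

\section{Proof of Makeev type results}

\subsection{Proof of Theorem~\ref{thm:M}}
We use the usual Fourier test functions, as in \cite{MSZ}. For $x=(x_1,\dots,x_k)\in(S^n)^k$ write $x_i=(v_i,b_i)\in\R^n\times\R$, and put
\[
\varphi_i(x,y)=\sgn\bigl(\langle v_i,y\rangle-b_i\bigr),\qquad
F_{\nu,S}(x)=\int_{\R^n}\prod_{i\in S}\varphi_i(x,y)\,d\mu_\nu(y)\qquad(1\le|S|\le l).
\]
For fixed $x$, the function $y\mapsto\langle v_i,y\rangle-b_i$ is nonzero almost everywhere. So $F_{\nu,S}$ is continuous by dominated convergence. It has type $S$, and the product of the forms $t_S$ over all these functions is $P^m$.

Suppose $x$ is a common zero. Then every $v_i\ne0$, since otherwise $F_{1,\{i\}}(x)=\pm1$. Thus $H_i=\{y:\langle v_i,y\rangle=b_i\}$ is a hyperplane. For a set $T$ of $l$ indices and signs $\alpha_i=\pm1$, the orthant $\{y:\varphi_i(x,y)=\alpha_i\text{ for all } i\in T\}$ has $\mu_\nu$-measure
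\[
\int_{\R^n}\prod_{i\in T}\frac{1+\alpha_i\varphi_i(x,y)}{2}\,d\mu_\nu(y)
=2^{-l}\Bigl(1+\sum_{\emptyset\ne S\subseteq T}F_{\nu,S}(x)\prod_{i\in S}\alpha_i\Bigr)=2^{-l}.
\]
So (a) follows from Proposition~\ref{prop:zero}, with $n+1$ in place of $n$.

For (b) adjoin the functions $\langle v_i,v_j\rangle$ for $i<j$. The product becomes $\Delta P^m$. By Proposition~\ref{prop:ideal}, the hypothesis gives $\Delta P^m/(t_1\cdots t_k)\notin J_n$. Multiplying by $t_1\cdots t_k$ raises every exponent by one, so $\Delta P^m\notin J_{n+1}$. Proposition~\ref{prop:zero} again gives a common zero, and now the hyperplanes $H_i$ are pairwise orthogonal.\qed

\begin{thebibliography}{99}

\bibitem{BK} P.~V.~M. Blagojevi\'c and R. Karasev, \emph{Extensions of theorems of Rattray and Makeev}, Topol. Methods Nonlinear Anal. \textbf{40} (2012), 189--213; arXiv:1011.0869.

\bibitem{Borel} A. Borel, \emph{La cohomologie mod 2 de certains espaces homog\`enes}, Comment. Math. Helv. \textbf{27} (1953), 165--197.

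\bibitem{CCFH} Y.~H. Chan, S. Chen, F. Frick and J.~T. Hull, \emph{Borsuk--Ulam theorems for products of spheres and Stiefel manifolds revisited}, Topol. Methods Nonlinear Anal. \textbf{55} (2020), 553--564.

\bibitem{FH} E. Fadell and S. Husseini, \emph{An ideal-valued cohomological index theory with applications to Borsuk--Ulam and Bourgin--Yang theorems}, Ergodic Theory Dynam. Systems \textbf{8}$^*$ (1988), 73--85.

\bibitem{Fan} K. Fan, \emph{A generalization of Tucker's combinatorial lemma with topological applications}, Ann. of Math. (2) \textbf{56} (1952), 431--437.

\bibitem{Grinberg} D. Grinberg, \emph{A basis for a quotient of symmetric polynomials}, arXiv:1910.00207.

\bibitem{HSSZ} B. Hanke, R. Sanyal, C. Schultz and G.~M. Ziegler, \emph{Combinatorial Stokes formulas via minimal resolutions}, J. Combin. Theory Ser. A \textbf{116} (2009), 404--420.

\bibitem{Makeev} V.~V. Makeev, \emph{Equipartition of a continuous mass distribution}, J. Math. Sci. \textbf{140} (2007), 551--557.

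\bibitem{MSZ} A. Mejia, S. Simon and J. Zhang, \emph{The generalized Makeev problem revisited}, arXiv:2305.03818.

\bibitem{Musin} O.~R. Musin, \emph{Borsuk--Ulam-type theorem for Stiefel manifolds and orthogonal mass partitions}, arXiv:2603.18550.

\bibitem{Musin2} O.~R. Musin, \emph{Borsuk--Ulam type theorem for the orthogonal group and orthogonal four-partitions}, arXiv:2609.09688.

\bibitem{Ramos} E.~A. Ramos, \emph{Equipartition of mass distributions by hyperplanes}, Discrete Comput. Geom. \textbf{15} (1996), 147--167.

\bibitem{Rattray} B.~A. Rattray, \emph{An antipodal-point, orthogonal-point theorem}, Ann. of Math. (2) \textbf{60} (1954), 502--512.

\bibitem{Simon} S. Simon, \emph{Hyperplane equipartitions plus constraints}, J. Combin. Theory Ser. A \textbf{161} (2019), 29--50.

\end{thebibliography}

\end{document}
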